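\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded approximation in Lipschitz free $p$-spaces]{The bounded approximation property of the Lipschitz free $p$-spaces $\F_p(X)$ for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

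\begin{abstract}
By a theorem of Godefroy and Kalton, the Lipschitz free space over a Banach space $X$ has the bounded approximation property exactly when $X$ does. We settle the corresponding problem for $0<p<1$: the Lipschitz free $p$-space $\F_p(X)$ fails this property for every infinite-dimensional Banach space $X$, and even for every infinite-dimensional $q$-Banach space with $q>p$. The restriction on $q$ is necessary, since we also prove that $\F_p(\ell_p)$ has a Schauder basis. Together, the two arguments show that the approximation constant of $\F_p(\ell_r^n)$ is of order $n^{1/p-1/\min\{r,2\}}$ for all $p\le r\le\infty$.
\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $0<p\le 1$ and let $\MM$ be a pointed $p$-metric space. The Lipschitz free $p$-space $\F_p(\MM)$ is the $p$-Banach space generated by an isometric copy $\delta(\MM)$ of $\MM$ subject to one requirement: each Lipschitz map from $\MM$ into a $p$-Banach space that vanishes at the base point has a linear extension whose norm is the Lipschitz constant of the map. For $p=1$ this is the usual free space $\F(\MM)$. For $p<1$ the construction is due to Albiac and Kalton \cite{AK}, and its theory was developed by Albiac, Ansorena, C\'uth and Doucha \cite{AACD1,AACD2,AACD3,AACD4}.

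We are concerned with the bounded approximation property (BAP) of $\F_p(X)$ when $X$ is a Banach or quasi-Banach space. The following results frame the problem.

\begin{enumerate}[label={\textbf{(A.\arabic*)}},leftmargin=*]
\item\label{A1} A Banach space $X$ has the BAP if and only if $\F(X)$ has it, and the constants agree (\cite[Theorem 5.3]{GK}).
\item\label{A2} $\F(\ell_1)$ has a monotone finite-dimensional decomposition \cite{LP} and a Schauder basis \cite{HP}.
\item\label{A3} For $0<p\le1$, $\F_p(\Rea^d)$ has a Schauder basis (\cite[\S3]{AACD4}), and $\F_p(\MM)$ has the BAP for every $\MM\subset\Rea^d$ (\cite[Corollary 5.3]{AACD3}). The known bounds grow with $d$. B\'{\i}ma \cite{Bima} studied this growth for the interpolation map behind the basis.
\item\label{A4} If $\MM$ is a metric space, the envelope map $\F_p(\MM)\to\F(\MM)$ is injective (see \cite{AA}). Hence the dual of $\F_p(\MM)$ separates points.
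\item\label{A5} If $\MM$ is $q$-metric and $p<q\le1$, then $\F_p(\MM)$ contains no infinite-dimensional $q$-Banach space \cite{AAC}.
\end{enumerate}

The proof of \ref{A1} smooths the map $\delta$ by convolution. Averages are not controlled by a $p$-norm when $p<1$, and the dependence of the classical theory on integration is singled out as an obstacle in the closing section of \cite{AACD3}. Two questions thus arise for $0<p<1$.

\begin{enumerate}[label={\textbf{(Q.\alph*)}},leftmargin=*]
\item\label{QA} Does $\F_p(X)$ inherit the BAP from a Banach space $X$?
\item\label{QB} Does \ref{A2} extend, that is, does $\F_p(\ell_p)$ have a Schauder basis?
\end{enumerate}

As far as we know, \ref{QA} was undecided for every infinite-dimensional Banach space with the BAP. By \ref{A4} there is no shortage of finite-rank operators. The closest earlier result is \ref{A5}, but it concerns infinite-dimensional subspaces and does not provide the finite-dimensional estimates that the BAP calls for. In Section~\ref{sec:neg} we show that the answer is negative for \emph{every} infinite-dimensional $X$ (Theorem~\ref{thm:main}). In particular, $\F_p(\ell_1)$, $\F_p(\ell_2)$ and $\F_p(c_0)$ have no Schauder basis, although they have the approximation property.

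The plan resembles the proof in \cite[\S2]{AACD4} that $\F_p(\Int)\not\simeq\ell_p$. There, finite-dimensional pieces of a free $p$-space are factored through $\ell_p$, and the factorizations are shown to be incompatible with the Banach envelope. In that paper the factorizations are a hypothesis to be refuted. Here we prove that they exist, with a bound given by a Rademacher average and independent of the metric space (Lemma~\ref{lem:factor}). We apply them to the derivative of $T\circ\delta$, where $T$ is an approximating operator, and test them against a determinant, which does not distinguish $X$ from its Banach envelope.

As for \ref{QB}, the answer is positive (Theorem~\ref{thm:basis}). Section~\ref{sec:basis} keeps the scheme of \cite[\S3]{AACD4}, which is to interpolate $\delta$ on finer and finer grids, but replaces multilinear interpolation with a rule whose constant does not depend on the dimension. This also shows that the lower bounds of Section~\ref{sec:neg} are sharp (Corollary~\ref{cor:sharp}).

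\subsection{Terminology}
Scalars are real, and from now on $0<p<1$. A \emph{$q$-metric} is a function $\rho$ such that $\rho^q$ is a metric. A \emph{$q$-Banach space} is a complete quasi-normed space with $\|x+y\|^q\le\|x\|^q+\|y\|^q$. The unit vectors are denoted by $\ee_j$, the Euclidean norm by $|\cdot|_2$, and independent uniform signs by $\varepsilon_j$.

By a \emph{measure} on $\MM$ we mean a finitely supported function $\nu$ on $\MM$, scalar or vector valued. We put $\nu(A)=\sum_{x\in A}\nu(x)$, and $\pi_\#\nu(A)=\nu(\pi^{-1}(A))$ for a map $\pi$. The unit mass at $x$ is $\delta_x$. By \cite[Theorems 4.5 and 4.10]{AACD1}, $\F_p(\MM)$ is the completion of the space of real measures of total mass zero under
\begin{equation}\label{eq:norm}
\|\mu\|^p=\inf\Big\{\sum_k|a_k|^p\rho(x_k,y_k)^p\colon \mu=\sum_k a_k(\delta_{x_k}-\delta_{y_k})\Big\},
\end{equation}
where the sums are finite, and $\delta(x)=\delta_x-\delta_0$. So the space does not depend on the base point, and a Lipschitz map $\pi$ induces an operator $\pi_\#$ of norm at most $\Lip(\pi)$. The dual of $\F_p(\MM)$ consists of the Lipschitz functions vanishing at $0$. If $\MM$ is a subset of a $p$-Banach space $X$, the \emph{barycenter map} $\beta(\mu)=\sum_x\mu(x)x$ extends to a contraction from $\F_p(\MM)$ into $X$.

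A quasi-Banach space $Z$ has the \emph{approximation property} if $\Id_Z$ can be approximated uniformly on each compact set by bounded finite-rank operators. We write $\lambda(Z)\in[0,\infty]$ for the infimum of the numbers $\lambda$ such that these operators can be taken of norm at most $\lambda$. The BAP means that $\lambda(Z)<\infty$. Every space with a Schauder basis has it.

\section{The space $\F_p(X)$ fails the BAP when $X$ is an infinite-dimensional Banach space}\label{sec:neg}

\noindent Each of several vectors of $\F_p(\MM)$ has an efficient expansion as in \eqref{eq:norm}, but the pairs of points involved may differ from one vector to another. Our first goal is to find one family of pairs that serves them all. We treat the vectors as a single vector-valued measure and transport its mass to larger and larger clusters. The use of random hierarchical clusters for transport with concave costs is due to Awerbuch and Azar \cite{AwAz}, and the balls with exponential radii come from \cite{LS,Bartal}. Those methods lose a power of the logarithm of the number of points. We avoid the loss by treating light atoms separately.

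Fix $0<\alpha<1$, a finite metric space $(\MM,\rho)$ and a normed space $Y$. For a $Y$-valued measure $\nu$ put $\ms(\nu)=\sum_x\|\nu(x)\|^p$. If $\nu(\MM)=0$, put also
\[
[\nu]=\inf\Big\{\sum_k\|a_k\|^p\rho(x_k,y_k)^\alpha\colon\nu=\sum_ka_k(\delta_{x_k}-\delta_{y_k}),\ a_k\in Y\Big\}.
\]
This quantity is subadditive. If $\pi\colon\MM\to\MM$ moves no point farther than $t$, then
\begin{equation}\label{eq:move}
[\nu-\pi_\#\nu]\le t^\alpha\,\ms(\nu).
\end{equation}

A set $A$ \emph{splits} a set $e$ if $e$ meets both $A$ and its complement. A finite family $\EE$ of nonempty sets $e\subset\MM$, with repetitions allowed and with weights $c_e\ge0$, \emph{dominates} $\nu$ if
\[
\|\nu(A)\|^p\le\sum\{c_e\colon e\in\EE,\ A\text{ splits }e\},\quad A\subset\MM.
\]
In that case $\nu(\MM)=0$, and the sets $\pi(e)$, with the same weights, dominate $\pi_\#\nu$. The union of two dominating families dominates the sum of the two measures.

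\begin{Lemma}\label{lem:step}
Let $\Gamma\ge2$ be an integer, $b=\log(\Gamma+1)$, $r>0$, and let $\nu$ be a $Y$-valued measure. There are random pairwise disjoint sets $C_i\subset\MM$, called clusters, a random map $\pi\colon\MM\to\MM$ and a random measure $\nu'$ with the following properties.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{s1} $\pi$ is constant on each cluster, fixes the points outside the clusters, and moves no point farther than $r$.
\item\label{s2} If $\diam e\le r/b$, the expected number of clusters that split $e$ is at most $8b\diam(e)/r$.
\item\label{s3} $\nu'-\pi_\#\nu$ is dominated by sets of diameter at most $12r$ and total weight at most $\Gamma^{p-1}\ms(\nu)$.
\item\label{s4} $\ms(\nu')\le\sum_i\|\nu(C_i)\|^p+\Gamma^{p-1}\ms(\nu)$.
\item\label{s5} $\nu'=\sigma_\#\nu$ for a map $\sigma$ that moves no point farther than $6r$.
\end{enumerate}
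\end{Lemma}

\begin{proof}
Order the support of $\nu$ so that $\|\nu(x)\|$ is non-increasing. Call a point of the support \emph{heavy} if fewer than $\Gamma$ of its predecessors lie within distance $3r$ of it, and \emph{light} otherwise. A set of diameter at most $3r$ contains at most $\Gamma$ heavy points, as one sees by looking at the last of them.

Let $z_1,z_2,\dots$ be the heavy points. Take independent radii $t_i$ with density proportional to $\exp(-bt/r)$ on $[0,r]$, and let $B_i$ be the closed ball $B(z_i,t_i)$. Put $C_i=B_i\setminus\bigcup_{j<i}B_j$. Let $\pi=z_i$ on $C_i$, and let $\pi$ be the identity elsewhere. Then \ref{s1} holds.

To prove \ref{s2}, put $\ell=\diam e$ and note that $\ell\le r$. The function $F(t)=\mathbb{P}(t_i\ge t)$ satisfies
\[
F(t)+\frac1\Gamma=\frac{\exp(-b\min\{t,r\}/r)}{1-\exp(-b)},\quad t\ge0.
\]
Let $f_i$ be the probability that $B_i$ contains $e$, and $s_i$ the probability that it splits $e$. The distances from $z_i$ to the points of $e$ differ by at most $\ell$, so
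\[
s_i\le(\exp(b\ell/r)-1)\Big(f_i+\frac1\Gamma\Big)\le\frac{2b\ell}{r}\Big(f_i+\frac1\Gamma\Big).
\]
Moreover, $s_i=0$ unless $z_i$ is within distance $r$ of $e$, which happens for at most $\Gamma$ indices. Let $J$ count the balls that split $e$ and are not preceded by a ball containing $e$. Since $\sum_if_i\prod_{j<i}(1-f_j)\le1$,
\[
\Ex J=\sum_is_i\prod_{j<i}(1-f_j)\le\frac{4b\ell}{r}.
\]
If $C_i$ splits $e$, then either $B_i$ is counted by $J$, or $B_i$ is the first ball containing $e$ and $J\ge1$. Hence at most $2J$ clusters split $e$, and \ref{s2} follows.

Let $U$ be the part of the support of $\nu$ not covered by the clusters. All its points are light. Recursively, let $y_j$ be the first point of $U_j=U\setminus\bigcup_{k<j}D_k$ and put $D_j=U_j\cap B(y_j,6r)$, until $U$ is exhausted. The balls $B(y_j,3r)$ are disjoint, and each contains at least $\Gamma$ predecessors of its center. Therefore $\sum_j\|\nu(y_j)\|^p\le\ms(\nu)/\Gamma$. Set
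\[
\kappa_j=\Big(\sum_{x\in D_j}\|\nu(x)\|\Big)^p\le\|\nu(y_j)\|^{p(1-p)}\Big(\sum_{x\in D_j}\|\nu(x)\|^p\Big)^p.
\]
H\"older's inequality gives $\sum_j\kappa_j\le\Gamma^{p-1}\ms(\nu)$. Let $\sigma=y_j$ on $D_j$, let $\sigma=\pi$ elsewhere, and put $\nu'=\sigma_\#\nu$. Then
\begin{gather*}
\nu'=\sum_i\nu(C_i)\delta_{z_i}+\sum_j\nu(D_j)\delta_{y_j},\\
\nu'-\pi_\#\nu=\sum_j\sum_{x\in D_j}\nu(x)(\delta_{y_j}-\delta_x).
\end{gather*}
The first identity yields \ref{s4}. The second shows that the sets $D_j$ with weights $\kappa_j$ dominate $\nu'-\pi_\#\nu$. This gives \ref{s3}, and \ref{s5} is clear.
\end{proof}

\begin{Theorem}\label{thm:cut}
There is a constant $C=C(p,\alpha)$ such that, whenever a family $\EE$ of two-point sets dominates $\nu$,
\[
[\nu]\le C\sum_{e\in\EE}c_e(\diam e)^\alpha.
\]
\end{Theorem}

\begin{proof}
Denote the sum on the right by $S$. We may assume that $\MM$ has at least two points. For $L\ge2$ put $\Gamma=\lceil(4L^\alpha)^{1/(1-p)}\rceil$ and $b=\log(\Gamma+1)$. Since $b=O(\log L)$, we can fix $L=L(p,\alpha)$ so that
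\begin{equation}\label{eq:L}
\Gamma^{p-1}L^\alpha\le\frac14,\qquad 17bL^{\alpha-1}\le\frac17.
\end{equation}
In particular $L\ge12b$. Let $r_0$ be the least nonzero distance in $\MM$, and $r_k=r_0L^k$.

Start with $\nu_0=\nu$ and $\EE_0=\EE$. At step $k\ge1$, apply Lemma~\ref{lem:step} to $\nu_{k-1}$ and $r_k$, with fresh randomness, to get $\pi_k$ and $\nu_k$. Let $\EE_k$ consist of the images under $\pi_k$ of the members of $\EE_{k-1}$, with unchanged weights, and of the new sets supplied by \ref{s3}. By induction, $\EE_k$ dominates $\nu_k$.

Follow a set $e$ from the step at which it is created. Let $e_k$ be its descendant in $\EE_k$, and let $n_k(e)$ be the number of clusters of step $k$ that split $e_{k-1}$. If no cluster splits $e_{k-1}$, then $e_k$ is either $e_{k-1}$ or a point. Hence
\begin{equation}\label{eq:diam}
\diam e_k\le\diam e_{k-1}+2r_k\min\{1,n_k(e)\}.
\end{equation}
Write $\Ex_j$ for the conditional expectation given the first $j$ steps. We claim that
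\begin{equation}\label{eq:future}
\diam e_j\le12r_j\quad\Longrightarrow\quad\sum_{k>j}r_k^\alpha\,\Ex_jn_k(e)\le r_j^\alpha.
\end{equation}
Indeed, \eqref{eq:diam} gives $\diam e_{k-1}\le12r_{k-1}\le r_k/b$ for all $k>j$. So \ref{s2} applies at each of these steps, and
\[
\Ex_{k-1}n_k(e)\le\frac{8b}{r_k}\diam e_{k-1},\qquad \Ex_{k-1}\diam e_k\le17b\diam e_{k-1}.
\]
It follows that $\Ex_jn_k(e)\le6(17b/L)^{k-j}$. By \eqref{eq:L}, the sum in \eqref{eq:future} is at most $6r_j^\alpha\sum_{i\ge1}7^{-i}=r_j^\alpha$.

The claim applies directly to the sets created at a step $j\ge1$. For $e\in\EE_0$, let $j\ge0$ be the least index with $r_j\ge\diam e$. Then $r_j\le L\diam e$, and $\diam e_j\le5r_j$ by \eqref{eq:diam}. As $n_k(e)\le2$ for all $k$,
\begin{equation}\label{eq:orig}
\sum_{k\ge1}r_k^\alpha\,\Ex\, n_k(e)\le2\sum_{k=1}^jr_k^\alpha+r_j^\alpha\le C_1(\diam e)^\alpha,
\end{equation}
where $C_1=C_1(p,\alpha)$.

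Put $m_k=r_k^\alpha\,\Ex\,\ms(\nu_k)$, which is finite because $\ms(\nu_k)\le\ms(\nu)$. Applying domination to singletons gives $m_0\le2S$. By \ref{s4} and domination,
\[
\ms(\nu_k)\le\sum_ec_e\,n_k(e)+\Gamma^{p-1}\ms(\nu_{k-1}),
\]
where $e$ runs over the sets created before step $k$. Multiply by $r_k^\alpha$, take expectations and sum over $1\le k\le n$. By \eqref{eq:orig}, the sets in $\EE_0$ contribute at most $C_1S$. By \eqref{eq:future} and \ref{s3}, those created at step $j\ge1$ contribute at most $\Gamma^{p-1}L^\alpha m_{j-1}$. Thus
\[
\sum_{k=1}^nm_k\le C_1S+2\Gamma^{p-1}L^\alpha\sum_{k=0}^{n-1}m_k\le C_1S+\frac12\sum_{k=0}^{n}m_k,
\]
and so $\sum_{k=0}^nm_k\le(2C_1+4)S$.

Finally, take $n$ with $r_n\ge\diam\MM$. Since $\nu_n(\MM)=0$, \eqref{eq:move} with a constant map gives $[\nu_n]\le r_n^\alpha\ms(\nu_n)$. Together with \ref{s5}, this yields
\[
[\nu]\le\sum_{k=1}^n(6r_k)^\alpha\ms(\nu_{k-1})+r_n^\alpha\ms(\nu_n).
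\]
Taking expectations, $[\nu]\le(6L)^\alpha(2C_1+4)S$.
\end{proof}

We can now produce the factorization through $\ell_p$.

\begin{Lemma}\label{lem:factor}
Let $p<q\le1$. There is $C=C(p,q)$ with the following property. Given a $q$-metric space $(\MM,\rho)$ and finitely supported $\mu_1,\dots,\mu_n\in\F_p(\MM)$, there are finitely many pairs $y_k\ne z_k$ in $\MM$ and vectors $a_k\in\Rea^n$ such that
\[
\mu_j=\sum_ka_k(j)\frac{\delta_{y_k}-\delta_{z_k}}{\rho(y_k,z_k)},\quad 1\le j\le n,
\]
and
\[
\sum_k|a_k|_2^p\le C\,\Ex\Big\|\sum_{j=1}^n\varepsilon_j\mu_j\Big\|^p.
\]
\end{Lemma}

\begin{proof}
For each choice of signs, expand $\sum_j\varepsilon_j\mu_j$ as in \eqref{eq:norm}, attaining the infimum up to a factor $2$. For each term $a(\delta_x-\delta_y)$ with $x\ne y$ in any of these $2^n$ expansions, put $\{x,y\}$ in $\EE$ with weight $2^{-n}|a|^p$. Let $\MM_0$ be a finite set containing all the points involved and the supports of the $\mu_j$. Let $\nu=(\mu_1,\dots,\mu_n)$, a measure on $\MM_0$ with values in $\ell_2^n$. By Khintchine's inequality, there is $A_p>0$ such that, for all $A\subset\MM_0$,
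\[
A_p|\nu(A)|_2^p\le\Ex\Big|\sum_j\varepsilon_j\mu_j(A)\Big|^p\le\sum\{c_e\colon A\text{ splits }e\}.
\]
So $\EE$ dominates $A_p^{1/p}\nu$. Apply Theorem~\ref{thm:cut} to the metric $\rho^q$ on $\MM_0$ with $\alpha=p/q$. The sum on its right-hand side is at most $2\,\Ex\|\sum_j\varepsilon_j\mu_j\|^p$, and an almost optimal expansion of $\nu$ gives the result.
\end{proof}

The next lemma turns this into a lower bound for the approximation constant. The number $V$ in it is the supremum of a multilinear form, so it is unchanged when the unit ball of $X$ is replaced by its convex hull.

\begin{Lemma}\label{lem:det}
Let $p<q\le1$ and let $X$ be a $q$-Banach space. Let $x_1,\dots,x_n\in X$, and let $B\colon X\to\Rea^n$ be a bounded operator with $Bx_j=\ee_j$ for all $j$. Put
\[
V=\sup_{\|u_i\|\le1}|\det(Bu_1,\dots,Bu_n)|,\qquad W=\Big(\Ex\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|^p\Big)^{1/p}.
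\]
Suppose that $K\subset X$ contains a translate of $\{\sum_jt_jx_j\colon|t_j|\le s\}$ for some $s>0$. Then, with $c=c(p,q)>0$,
\[
\lambda(\F_p(K))\ge\frac{c\,n^{1/p}}{V^{1/n}\,W}.
\]
\end{Lemma}

\begin{proof}
Translations and dilations of $K$ do not change $\F_p(K)$ up to isometry. So we assume that $K$ contains $x(t)=\sum_jt_jx_j$ for all $t\in[-1,1]^n$. Let $\lambda>\lambda(\F_p(K))$. Choose a finite-rank operator $T$ on $\F_p(K)$ with $\|T\|\le\lambda$ such that the maps
\[
g(t)=T\delta(x(t)),\qquad h(t)=B\beta g(t)
\]
satisfy $\|h(t)-t\|_\infty\le1/2$ on $[-1,1]^n$. This is possible because the points $\delta(x(t))$ form a compact set and $B\beta\delta(x(t))=t$. Finitely supported vectors are dense and there is room to spare in both inequalities, so we can also arrange that the range of $T$ consists of such vectors.

For $y\in[-1/2,1/2]^n$, the map $t\mapsto y+t-h(t)$ sends $[-1,1]^n$ into itself. By Brouwer's theorem, $y$ belongs to the range of $h$. The map $g$ is Lipschitz with values in a finite-dimensional space, so it is differentiable almost everywhere. By the area formula, $\int_{[-1,1]^n}|\det Dh|\ge1$. Hence there is an interior point $t$ at which $g$ is differentiable and $|\det Dh(t)|\ge2^{-n}$.

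Put $\mu_j=\partial_jg(t)$. Passing to the limit in difference quotients gives $\|\sum_j\varepsilon_j\mu_j\|\le\lambda\|\sum_j\varepsilon_jx_j\|$ for all signs. Lemma~\ref{lem:factor} provides $a_k$, $y_k$ and $z_k$ with $\sum_k|a_k|_2^p\le C\lambda^pW^p$. If $u_k=(y_k-z_k)/\|y_k-z_k\|$, the $j$th column of $Dh(t)$ is $\sum_ka_k(j)Bu_k$. By the Cauchy--Binet formula and Hadamard's inequality,
\[
2^{-n}\le V\sum_{|I|=n}\prod_{k\in I}|a_k|_2.
\]
We raise this to the power $p$ and use $n!\ge(n/3)^n$ to get
\[
2^{-np}\le\frac{V^p}{n!}\Big(\sum_k|a_k|_2^p\Big)^n\le V^p\Big(\frac{3C\lambda^pW^p}{n}\Big)^n.
\]
Solving for $\lambda$ finishes the proof.
\end{proof}

The main results of the section follow.

\begin{Theorem}\label{thm:quant}
Let $p<q\le1$ and let $X$ be a $q$-Banach space with $\dim X^*\ge n$. Let $K\subset X$ be a convex set such that $K-K$ spans a dense subspace. Then $\lambda(\F_p(K))\ge c\,n^{1/p-1/q}$, where $c=c(p,q)>0$.
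\end{Theorem}

\begin{proof}
Take a bounded surjection $B\colon X\to\Rea^n$ and define $V$ as in Lemma~\ref{lem:det}. Choose $x_1,\dots,x_n$ in the span of $K-K$ with $\|x_j\|\le1$ and $|\det(Bx_1,\dots,Bx_n)|\ge V/2$. After composing $B$ with an invertible matrix, $Bx_j=\ee_j$ and $V\le2$. Also $W\le n^{1/q}$.

Since $K-K$ is convex and symmetric, each $x_j$ is a multiple of $y_j-z_j$ for some $y_j,z_j\in K$. The average of the segments $[y_j,z_j]$ lies in $K$ and contains a parallelepiped of the required form. So Lemma~\ref{lem:det} applies.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $0<p<q\le1$.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=ii]
\item If $X$ is a $q$-Banach space, then $\F_p(X)$ has the BAP if and only if $X$ is finite-dimensional.
\item If $K$ is a convex subset of a Banach space, then $\F_p(K)$ has the BAP if and only if $K$ spans a finite-dimensional space.
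\end{enumerate}
\end{Theorem}

\begin{proof}
The finite-dimensional cases are \ref{A3}. The rest of (ii) is Theorem~\ref{thm:quant}, applied in the closed span of $K-K$.

For (i), suppose that $\F_p(X)$ has the BAP and let $x\ne0$. Some finite-rank operator does not annihilate $\delta(x)$, so there is a Lipschitz function $f$ with $f(0)=0\ne f(x)$. Whenever $x=\sum_ix_i$ is a finite sum, $|f(x)|\le\Lip(f)\sum_i\|x_i\|$. Thus the envelope seminorm $\inf\{\sum_i\|x_i\|\colon x=\sum_ix_i\}$ does not vanish at $x$. By the Hahn--Banach theorem, $X^*$ separates the points of $X$. By Theorem~\ref{thm:quant}, $X^*$ is finite-dimensional, and hence so is $X$.
\end{proof}

\begin{Corollary}\label{cor:AP}
Let $X$ be an infinite-dimensional Banach space with the BAP. Then $\F_p(X)$ has the approximation property and fails the BAP. In particular, it is not isomorphic to a complemented subspace of a space with a Schauder basis.
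\end{Corollary}

\begin{proof}
Only the approximation property needs proof. Let $(S_i)$ be a bounded net of finite-rank operators converging pointwise to $\Id_X$. The operators $(S_i)_\#$ are uniformly bounded and converge to the identity on $\delta(X)$, hence uniformly on compact subsets of $\F_p(X)$. Each of them factors through $\F_p(S_i(X))$, which has the BAP by \ref{A3}. So each can be approximated on compact sets by finite-rank operators.
\end{proof}

\section{A Schauder basis for $\F_p(\ell_p)$}\label{sec:basis}

\noindent The interpolation used in \cite{LP,HP,AACD4} replaces $\delta_x$ with an average of the vertices of a cube. When $x$ moves, all $2^d$ masses respond at once, and this is expensive in a $p$-norm. We discretize one coordinate at a time, on rapidly decreasing scales. Each step splits a mass in two, and the two parts then take turns in following the remaining coordinates. A short displacement therefore moves only one of them, and the losses do not accumulate.

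In this section $\Rea^d$ carries the $\ell_p$ quasi-norm and is identified with the span of $\ee_1,\dots,\ee_d$ in $\ell_p$. To bound the Lipschitz constant of a map from $\Rea^d$ into a $p$-normed space, it suffices to consider pairs of points that differ in one coordinate. ``Smooth'' means $C^\infty$.

Fix a smooth function $w\colon\Rea\to[0,1]$ that equals $1$ on $[-1/4,1/4]$, vanishes outside $(-3/4,3/4)$, and satisfies $|w'|\le3$ and $\sum_{m\in\Int}w_m=1$, where $w_m(t)=w(t-m)$.

\begin{Lemma}\label{lem:turns}
For every $\theta>1$ there are $\gamma\in(0,1)$ and smooth functions $u_m\colon\Rea^2\to\Rea$, $m\in\Int$, such that:
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{u1} $|u_m(t,z)-z|\le1$, $u_m(t,z)=z$ for $t\in\Int$, and the functions $\partial_tu_m$ are uniformly bounded;
\item\label{u2} $w_m(t)|\partial_zu_m(t,z)|\le\theta$;
\item\label{u3} for each $t$ and each interval $J$ of length at most $\gamma$, there is at most one $m$ such that $w_m(t)\ne0$ and $u_m(t,\cdot)$ is not constant on $J$.
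\end{enumerate}
\end{Lemma}

\begin{proof}
Take $0<\gamma<1/4$ with $(1+\gamma)/(1-4\gamma)\le\theta$. Let $\omega$ be smooth, with $\omega=0$ on $(-\infty,0]$, $\omega=1$ on $[1,\infty)$ and $0\le\omega'\le1+\gamma$. For $j=0,1$ put
\[
a_j(t)=\gamma+(1-4\gamma)\sum_{m\equiv j\ (2)}w_m(t),
\]
so that $a_0+a_1=1-2\gamma$. For $0\le z\le1$ define
\[
\phi_0(t,z)=\omega\Big(\frac{z}{a_0(t)}\Big),\qquad\phi_1(t,z)=\omega\Big(\frac{z-a_0(t)-\gamma}{a_1(t)}\Big),
\]
and extend by $\phi_j(t,z+1)=\phi_j(t,z)+1$. These functions are smooth. The derivatives $\partial_z\phi_0$ and $\partial_z\phi_1$ vanish outside $(0,a_0)+\Int$ and $(a_0+\gamma,1-\gamma)+\Int$, respectively. No interval of length at most $\gamma$ meets both sets. Moreover $0\le w_m\partial_z\phi_j\le\theta$ when $m\equiv j$ modulo $2$.

Let $\chi\colon\Rea\to[0,1]$ be smooth and $1$-periodic, with $\chi(0)=1$ and $\chi=0$ on $[1/4,3/4]$. For $m\equiv j$ put
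\[
u_m(t,z)=\chi(t)z+(1-\chi(t))\phi_j(t,z).
\]
Then \ref{u1} holds, since $u_m(t,z)-z$ is periodic in both variables, and \ref{u2} is clear. If $w_m(t)\ne0$ for more than one $m$, there are exactly two such indices, they have different parity, and $\chi(t)=0$. This gives \ref{u3}.
\end{proof}

A \emph{grid} will be a set $\Lambda=\prod_{i=1}^dr_i\Int$, where $1\ge r_1\ge\dots\ge r_d$ are powers of $2$. A \emph{finite grid} is a set $\Lambda\cap[-R,R]^d$ with $R\in\Nat$.

\begin{Theorem}\label{thm:interp}
Let $d\ge0$, $\kappa>10$ and $0<\epsilon\le1$. There are a grid $\Lambda\subset\Rea^d$ with all $r_i\le\epsilon$ and a smooth partition of unity $(G_v)_{v\in\Lambda}$ on $\Rea^d$ such that the measures $G(x)=\sum_vG_v(x)\delta_v$ satisfy:
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{g1} $G(v)=\delta_v$ for $v\in\Lambda$;
\item\label{g2} $G_v(x)=0$ unless $\|x-v\|\le\epsilon$;
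\item\label{g3} $\|G(x)-G(x')\|_{\F_p(\Lambda)}^p\le\kappa\|x-x'\|^p$ for all $x,x'\in\Rea^d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. Take $\kappa'>10$ and $1<\theta\le2$ with $\theta^p\kappa'\le\kappa$. Let $\gamma$ and $u_m$ be as in Lemma~\ref{lem:turns}, and let $A$ be a bound for $|\partial_tu_m|$. Choose successively a power of two $r$ and positive numbers $s$ and $\epsilon'$ with
\begin{equation}\label{eq:scales}
\begin{gathered}
3r^p\le\epsilon^p,\qquad(6d+3+2\kappa'dA^p)s^p\le r^p,\\
\eta:=(2+2\kappa')(\epsilon')^p\le(\gamma s)^p.
\end{gathered}
\end{equation}
Let $\Lambda'$ and $G'$ be given by the inductive hypothesis for $d-1$, $\kappa'$ and $\epsilon'$. Then $\Lambda=r\Int\times\Lambda'$ is a grid. Let $G^m(z)$ be the copy of $G'(z)$ on $\{mr\}\times\Lambda'$. For all $m,n\in\Int$ and $z,z'\in\Rea^{d-1}$, in the quasi-norm of $\F_p(\Lambda)$,
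\begin{align}
\|G^m(z)-G^m(z')\|^p&\le\kappa'\|z-z'\|^p,\label{eq:short}\\
\|G^m(z)-G^n(z')\|^p&\le|m-n|^pr^p+\|z-z'\|^p+\eta.\label{eq:long}
\end{align}
To see \eqref{eq:long}, replace $z$ and $z'$ with points of $\Lambda'$ within distance $\epsilon'$ of them, and use \eqref{eq:short} and \ref{g1}.

For $(y,z)\in\Rea\times\Rea^{d-1}$ define
\begin{gather*}
U_m(y,z)=\big(s\,u_m(y/r,z_i/s)\big)_{i=1}^{d-1},\\
G(y,z)=\sum_{m\in\Int}w_m(y/r)\,G^m(U_m(y,z)).
\end{gather*}
The coefficients of $G$ form a smooth partition of unity. Since $G(mr,z)=G^m(z)$, \ref{g1} holds. Since $\|U_m(y,z)-z\|^p\le ds^p$, every $v$ in the support of $G(x)$ satisfies $\|x-v\|^p\le r^p+ds^p+(\epsilon')^p\le\epsilon^p$. It remains to prove \ref{g3}.

Suppose first that $z'=z+h\ee_i$. By Lemma~\ref{lem:turns}\ref{u2},
\[
w_m(y/r)\|U_m(y,z')-U_m(y,z)\|\le\theta|h|.
\]
If $|h|\le\gamma s$, at most one index $m$ contributes to $G(y,z')-G(y,z)$, by Lemma~\ref{lem:turns}\ref{u3}. Then \eqref{eq:short} gives
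\[
\|G(y,z')-G(y,z)\|^p\le\kappa'\theta^p|h|^p\le\kappa|h|^p.
\]
If $|h|>\gamma s$, at most two indices contribute, and \eqref{eq:long} gives the bound $2(\theta^p|h|^p+\eta)\le6|h|^p$.

Suppose now that $y,y'\in[mr,(m+1)r]$, and put $h=|y-y'|$. Write $U_n=U_n(y,z)$ and $U'_n=U_n(y',z)$. Then $G(y',z)-G(y,z)$ equals
\begin{multline*}
\big(w_{m+1}(y'/r)-w_{m+1}(y/r)\big)\big(G^{m+1}(U'_{m+1})-G^m(U'_m)\big)\\
+\sum_{n=m}^{m+1}w_n(y/r)\big(G^n(U'_n)-G^n(U_n)\big).
\end{multline*}
We estimate the first term with \eqref{eq:long} and the others with \eqref{eq:short}. By \eqref{eq:scales}, $\|G(y',z)-G(y,z)\|^p$ is at most
\[
(3h/r)^p(r^p+2ds^p+\eta)+2\kappa'd(Ash/r)^p\le4h^p.
\]
If $y<y'$ do not lie in one such interval, cut $[y,y']$ at the first and last multiples of $r$ that it contains. With $h=y'-y$, each outer piece contributes at most $4h^p$. The middle piece, unless it is a point, contributes at most $h^p+\eta\le2h^p$ by \eqref{eq:long}. The total is at most $10h^p$.
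\end{proof}

These interpolation operators need not commute with one another. We shall correct them so that they almost preserve smooth functions. Let $\pi_R$ be the map that truncates every coordinate to $[-R,R]$. Let $\Sm$ be the vector space of functions $f\colon\ell_p\to\Rea$ with $f(0)=0$ that depend smoothly on finitely many coordinates and satisfy $f=f\circ\pi_R$ for some $R$. These functions and all their partial derivatives are bounded, so $\Sm\subset\F_p(\ell_p)^*$. A vector is \emph{dyadic} if it is finitely supported and its coordinates are dyadic rationals. For a finite grid $N$, let $E_N$ be the span of $\delta(N)$ in $\F_p(\ell_p)$.

\begin{Lemma}\label{lem:proj}
There is $C=C(p)$ with the following property. Given a finite set $F$ of dyadic vectors, a finite set $\Sm_0\subset\Sm$ and $\eta>0$, there are a finite grid $N\supset F$ and a projection $Q$ from $\F_p(\ell_p)$ onto $E_N$ such that:
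\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{q1} $\|Q\mu\|_{\F_p(N)}\le C\|\mu\|$ for all $\mu$; in particular, $\|Q\|\le C$ and $E_N$ is $C$-isomorphic to $\F_p(N)$;
\item\label{q2} $Q=\sum_{v\in N\setminus\{0\}}g_v\otimes\delta(v)$ with all $g_v\in\Sm$;
\item\label{q3} $\Lip(Q^*f-f)\le\eta$ for $f\in\Sm_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $d,R\in\Nat$ such that $F\subset[-R,R]^d$ and each $f\in\Sm_0$ depends only on the first $d$ coordinates and equals $f\circ\pi_R$. Take $\Lambda$ and $G$ from Theorem~\ref{thm:interp} with $\kappa=11$ and a small $\epsilon$, so that $F\subset\Lambda$. Put $L=\sqrt\epsilon$.

The map $\xi(x)=x-\beta G(x)$ is smooth and vanishes on $\Lambda$. It satisfies $\Lip(\xi)^p\le12$, and hence $\|\xi(x)\|^p\le12\epsilon^p$. Define
\[
D_i(x)=\frac{G(x+L\ee_i)-G(x)}{L},\qquad H(x)=G(x)+\sum_{i=1}^d\xi_i(x)D_i(x).
\]
Thus $H(x)=\sum_{v\in\Lambda}H_v(x)\delta_v$ has total mass one and smooth coefficients, and $H(v)=\delta_v$ on $\Lambda$. In $\F_p(\Lambda)$ we have $\|D_i(x)\|^p\le11$ and $\Lip(D_i)^p\le22/L^p$. Therefore
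\[
\Lip(H)^p\le11+12\cdot11+12\epsilon^p\cdot22/L^p\le407.
\]
Moreover,
\begin{equation}\label{eq:bary}
\beta H(x)-x=-\frac1L\sum_{i=1}^d\xi_i(x)\big(\xi(x+L\ee_i)-\xi(x)\big).
\end{equation}
In what follows, implied constants may depend on $p$, $d$ and $\Sm_0$, but not on $\epsilon$. The right-hand side of \eqref{eq:bary} has Lipschitz constant $O(\epsilon/L)=O(L)$.

For $f\in\Sm_0$ put $\tilde f(x)=\sum_vH_v(x)f(v)$, $x\in\Rea^d$. We claim that $\Lip(\tilde f-f)=O(L)$. Fix $x_0\in\Rea^d$ and let $J=x_0+[-3L,3L]^d$. For $x$ near $x_0$, both $x$ and the support of $H(x)$ lie in $J$. Subtract from $f$ its tangent affine function at $x_0$. The remainder is $O(L)$-Lipschitz on $J$. Composing it with the coordinatewise retraction onto $J$, we get an $O(L)$-Lipschitz function $f_1$ on $\Rea^d$. Near $x_0$,
\[
\tilde f(x)-f(x)=\nabla f(x_0)\cdot(\beta H(x)-x)+\sum_vH_v(x)f_1(v)-f_1(x).
\]
Each of the three terms is $O(L)$-Lipschitz. So $\nabla(\tilde f-f)(x_0)=O(L)$ uniformly in $x_0$, which proves the claim. Fix $\epsilon$ so small that $\Lip(\tilde f-f)\le\eta$ for $f\in\Sm_0$.

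Let $\tau\colon\Rea\to\Rea$ be smooth, non-decreasing and $1$-Lipschitz, equal to the identity on $[-R,R]$ and constant on each component of $\{|t|\ge R+1\}$. Put $\sigma(x)=(\tau(x_i))_{i=1}^d$ for $x\in\ell_p$. Let $N=\pi_R(\Lambda)=\Lambda\cap[-R,R]^d$, and let $Q$ be the linearization of
\[
x\mapsto(\pi_R)_\#H(\sigma(x))-\delta_0.
\]
This map sends $v\in N$ to $\delta(v)$, and its Lipschitz constant as a map into $\F_p(N)$ is at most $C=407^{1/p}$. So $Q$ is a projection onto $E_N$ satisfying \ref{q1}. Its coefficients are smooth functions of $\sigma(x)$, which gives \ref{q2}. For $f\in\Sm_0$ we have $f\circ\pi_R=f\circ\sigma=f$. Hence $Q^*f-f=(\tilde f-f)\circ\sigma$, and \ref{q3} follows.
\end{proof}

The next lemma adapts the retractional bases of \cite{HN,AACD2,HM} to grids with unequal steps.

\begin{Lemma}\label{lem:grid}
If $N$ is a finite grid, then $\F_p(N)$ has a basis with constant at most $3^{1/p}$.
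\end{Lemma}

\begin{proof}
After a translation, $N=\prod_{i=1}^d\{0,r_i,\dots,2R\}$. Write $x\prec y$ if $x_k<y_k$ at the last coordinate where $x$ and $y$ differ. The \emph{parent} of $x\ne0$ is $x-r_k\ee_k$, where $x_k$ is the last nonzero coordinate of $x$. Taking parents repeatedly gives a decreasing chain from $x$ to $0$. For $a\in N$, let $\varphi_a(x)$ be the first member of this chain that is $\preceq a$. Then $\varphi_a$ is a retraction onto $\{x\colon x\preceq a\}$, and $\varphi_a\circ\varphi_b=\varphi_{\min\{a,b\}}$.

Let $a_k$ be the last nonzero coordinate of $a\ne0$, and put
\[
x'=(x_1,\dots,x_{k-1},\min\{x_k,a_k\},0,\dots,0).
\]
The chain of $x$ passes through $x'$, and its earlier members are $\succ a$. So $\varphi_a(x)=\varphi_a(x')$, and this point is either $x'$ or $x'-r_k\ee_k$. The map $x\mapsto x'$ is $1$-Lipschitz, and its range is $r_k$-separated because $r_1\ge\dots\ge r_k$. Consequently, if $x'\ne y'$,
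\[
\|\varphi_a(x)-\varphi_a(y)\|^p\le\|x'-y'\|^p+2r_k^p\le3\|x-y\|^p.
\]
The projections $(\varphi_a)_\#$ commute, and their ranks increase by one at each step. They are therefore the partial-sum projections of a basis.
\end{proof}

We assemble the pieces by the method of Johnson, Rosenthal and Zippin \cite{JRZ}, followed by Pe{\l}czy\'nski's decomposition argument.

\begin{Theorem}\label{thm:basis}
For every $0<p<1$, the space $\F_p(\ell_p)$ has a Schauder basis.
\end{Theorem}

\begin{proof}
Put $Z=\F_p(\ell_p)$ and enumerate the dyadic vectors. We construct increasing finite grids $N_n$, and projections $Q_n$ and $P_n$ onto $E_n=E_{N_n}$, where each $P_n$ is a finite sum $\sum_jf_j\otimes\mu_j$ with $f_j\in\Sm$. Start with $N_0=\{0\}$, $E_0=\{0\}$ and $P_0=0$. Given $P_{n-1}=\sum_jf_j\otimes\mu_j$, use Lemma~\ref{lem:proj} to choose $N_n$ and $Q_n$ so that $N_n$ contains $N_{n-1}$ and the $n$th dyadic vector, and
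\[
P_{n-1}(\Id-Q_n)=\sum_j(f_j-Q_n^*f_j)\otimes\mu_j
\]
has norm at most $1$. Set
\[
P_n=Q_n+P_{n-1}(\Id-Q_n).
\]
This is a projection onto $E_n$ of the required form, with $\|P_n\|^p\le C^p+1$ and $P_{n-1}P_n=P_nP_{n-1}=P_{n-1}$. Hence $P_nP_m=P_{\min\{n,m\}}$ for all $n$ and $m$. Since $\bigcup_nE_n$ is dense, the spaces $X_n=(P_n-P_{n-1})(Z)$ form a finite-dimensional decomposition of $Z$.

Let $Y=(\bigoplus_{n\ge1}E_{n-1})_p$. The spaces $X_n\oplus E_{n-1}$ form a finite-dimensional decomposition of $Z\oplus Y$. They are uniformly isomorphic to $E_n$, hence to $\F_p(N_n)$. By Lemma~\ref{lem:grid} they have bases with uniformly bounded constants. Listing these bases one after another gives a Schauder basis of $Z\oplus Y$.

It remains to show that $Z\oplus Y\simeq Z$. For this it suffices to find a complemented copy of $\ell_p(Y)$ in $Z$, since $\ell_p(Y)\oplus Y\simeq\ell_p(Y)$. Let $(R_j)$ be a sequence in which each $Q_n$ appears infinitely often, so that $\ell_p(Y)=(\bigoplus_jR_j(Z))_p$. By Lemma~\ref{lem:proj}\ref{q2}, $M_j=\sup_x\|R_j\delta(x)\|$ is finite. Choose functions $\chi_j\colon\Rea\to[0,1]$ with disjoint supports and points $t_j$ such that $\chi_j(t_j)=1$ and $M_j\Lip(\chi_j)\le1$. Identify $\ell_p$ with $\Rea\oplus_p\ell_p$ and define
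\[
\Phi\colon\Rea\oplus_p\ell_p\to\ell_p(Y),\qquad\Phi(t,x)=\big(\chi_j(t)R_j\delta(x)\big)_j.
\]
This map is $C$-Lipschitz in $x$ and $2^{1/p}$-Lipschitz in $t$, so it has a bounded linearization $\widehat\Phi$. Let $I_j$ be the contraction induced by $x\mapsto(t_j,x)$. Then $\widehat\Phi I_j\mu$ has $R_j\mu$ as its $j$th coordinate and zeros elsewhere. Thus $(\mu_j)_j\mapsto\sum_jI_j\mu_j$ is a bounded right inverse of $\widehat\Phi$.
\end{proof}

\begin{Corollary}\label{cor:sharp}
Let $0<p<1$ and $p\le r\le\infty$. Up to constants depending only on $p$ and $r$,
\[
\lambda(\F_p(\ell_r^n))\approx n^{1/p-1/\min\{r,2\}},\quad n\in\Nat.
\]
Moreover, $\F_p(\ell_r)$ has the BAP if and only if $r=p$.
\end{Corollary}

\begin{proof}
The last assertion combines Theorems~\ref{thm:main} and~\ref{thm:basis}. The lower bound is trivial for $r=p$. For $r>p$, apply Lemma~\ref{lem:det} with $q=\min\{r,1\}$, $x_j=\ee_j$ and $B=\Id$. Then $W=n^{1/r}$, and $V^{1/n}\le n^{\max\{0,1/2-1/r\}}$ by Hadamard's inequality.

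Since $\F_p(\ell_p^n)$ is $1$-complemented in $\F_p(\ell_p)$, every isomorphism $U\colon\ell_p^n\to\ell_r^n$ gives
\[
\lambda(\F_p(\ell_r^n))\le\|U\|\,\|U^{-1}\|\,\lambda(\F_p(\ell_p)).
\]
For $r\le2$ take $U=\Id$. For $r>2$ take the orthogonal matrix with entries $n^{-1/2}(\cos(2\pi jk/n)+\sin(2\pi jk/n))$. It satisfies $\|U\|\le\sqrt2\,n^{1/r-1/2}$ and $\|U^{-1}\|\le n^{1/p-1/r}$.
\end{proof}

\section{Open problems}

\noindent Our results do not decide the BAP of $\F_p(X)$ for every $p$-Banach space $X$, because Theorem~\ref{thm:cut} needs $\alpha<1$ and Section~\ref{sec:basis} uses the coordinates of $\ell_p$. A natural test case is $X=\F_p(\Rea)$, which has a Schauder basis but is not an $\mathcal{L}_p$-space \cite{AACD4}.

\begin{Question}
Let $0<p<1$. For which $p$-Banach spaces $X$ does $\F_p(X)$ have the BAP? Is $X=\F_p(\Rea)$ one of them?
\end{Question}

For a finite-dimensional space $E$, let $\gamma_p(E)$ be the infimum of $\|S\|\,\|T\|$ over the factorizations $\Id_E=TS$ through $\ell_p$. Theorem~\ref{thm:basis} gives $\lambda(\F_p(E))\le C(p)\gamma_p(E)$. By the proof of Corollary~\ref{cor:sharp}, this is sharp for $E=\ell_r^n$.

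\begin{Question}
Is $\lambda(\F_p(E))$ comparable to $\gamma_p(E)$ for all finite-dimensional normed spaces $E$, with constants depending only on $p$?
\end{Question}

It follows from \ref{A1} that the BAP is a Lipschitz invariant of Banach spaces. Theorem~\ref{thm:main} shows that this argument is not available for $p<1$, but it does not refute the conclusion.

\begin{Question}
Is the BAP preserved by Lipschitz isomorphisms between quasi-Banach spaces?
\end{Question}

\end{document}
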